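\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\bS{\mathbb S}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cP{\mathcal P}
\newcommand\cZ{\mathcal Z}
\newcommand\sB{\mathsf B}
\newcommand\sK{\mathsf K}
\newcommand\cc{\mathsf c}
\newcommand\bM{\overline M}
\newcommand\bSig{\boldsymbol\Sigma}
\newcommand\ot{\otimes}
\newcommand\To{\longrightarrow}
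\newcommand\take{\smallsetminus}
\newcommand\vir{\mathrm{vir}}
\newcommand\red{\mathrm{red}}
\DeclareMathOperator\Rad{Rad}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\im{im}

\begin{document}

\title[Shifted cotangent bundles and instanton moduli]{Projectivised shifted cotangent bundles and the topology of instanton moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torus and cosection localisations on a $(-1)$-shifted cotangent bundle $N$ differ by a cycle on $\PP(N)$. We show that $\PP(N)$ is topologically very large in the motivating example, the moduli space of rank $r$ sheaves with trivial determinant and $c_2=n$ on a minimal surface $S$ of general type.

For every such surface and every $r\ge8$, the radical of the intersection form of the moduli space has dimension at least $\exp(\pi\sqrt{2\cc n/3})$, up to a power of $n$. Here $\cc=r\,e(S)+(r^3-r)K_S^2$ is the central charge of $r$ M5-branes. The same holds for all $r\ge2$ if $S$ is regular and $|K_S|$ is base point free. Thus the Betti numbers reach the growth expected from S-duality, and so does the failure of Poincar\'e duality.
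\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section*{Introduction}
Let $M$ be a projective quasi-smooth derived scheme of virtual dimension $v$, and let $N$ be its $(-1)$-shifted cotangent bundle. By Jiang-Thomas \cite{JT}, torus localisation of $[N]^{\vir}$ computes the virtual Euler characteristic of $M$ up to sign, while cosection localisation computes the topological one. Oh \cite[Theorem 1]{Oh} located the discrepancy on the projectivisation,
\begin{equation}\label{Oh}
e^{\vir}(M)-e(M)\ =\ (-1)^v\deg\,[\PP(N)]^{\red}.
\end{equation}

The main example comes from Vafa-Witten theory \cite{VW,TT}. Let $S$ be a smooth minimal complex surface of general type, with canonical bundle $K$ and any polarisation $H$. Let $\bM_n$ be the projective moduli space of Gieseker semistable sheaves of rank $r$, trivial determinant and $c_2=n$. Its stable locus $M_n$ is quasi-smooth\footnote{We have $M_n=\bM_n$ if, for instance, $\gcd(r,n)=1$ and $H$ is generic. See also Remark \ref{det}.} of virtual dimension
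$$
v\ =\ 2rn-(r^2-1)\chi(\cO_S).
$$
For $n\gg0$, $\bM_n$ is an integral variety of dimension $v$ \cite[Theorems 9.3.3 and 9.4.3]{HL}.

S-duality predicts the virtual invariants of these spaces. What it says about their actual topology depends on the size of $\PP(N)$. The image of $\PP(N)$ is the singular locus of $M_n$, whose codimension tends to infinity with $n$ \cite[Section 9.3]{HL}, so one may hope that it gives only a small correction. We show that in cohomology this hope fails. A quantity which vanishes when $\bM_n$ is smooth is the radical of the intersection form,
$$
\Rad(\bM_n)\ :=\ \ker\big(\cap[\bM_n]\,:\,H^*(\bM_n,\Q)\To H_*(\bM_n,\Q)\big).
$$

\begin{Main}\label{main1}
Suppose that $r\ge8$, or that $r\ge2$, $h^1(\cO_S)=0$ and $|K|$ is base point free. Put
$$
\cc\ :=\ r\,e(S)+(r^3-r)K^2.
$$
Then there is a constant $C$ such that for all $n\gg0$,
$$
\dim H^*(\bM_n,\Q)\ \ge\ \dim\Rad(\bM_n)\ \ge\ n^{-C}\exp\Big(\pi\sqrt{2\cc n/3}\,\Big).
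$$
\end{Main}

For $r\ge8$ there is no hypothesis on $p_g$, on the fundamental group or on the position of $S$ in moduli. The number $\cc$ is the left-moving central charge of $r$ M5-branes wrapped on $S$ \cite{MSW}, \cite[Appendix B]{CCHS}, and the exponential is Cardy's formula. In rank $2$ it is also the growth of $|e^{\vir}|$ predicted by the Vafa-Witten formula. So the singularities alone account for as much cohomology, on the exponential scale, as that formula predicts for the whole space. For large $r$ it follows that almost none of the cohomology is tautological. We make these comparisons in Appendix \ref{app}.

\smallskip
The link with $\PP(N)$ is a cohomological counterpart of \eqref{Oh}. We write
$$
H^*_!\ :=\ \im\big(H^*_c\To H^*\big)
$$
for interior cohomology, and $\EE_M$ for the obstruction theory of $M$.

\begin{Main}\label{main2}
Let $M$ be a quasi-smooth derived scheme of virtual dimension $v$, whose truncation is open in a projective scheme $\bM$. Let $\mu\in H_{2v}(\bM,\Q)$ restrict to $[M]^{\vir}$. Let $Y\subset\PP(N)$ be a smooth open subscheme on which $\cO(1)$ is trivial, with $\dim Y\equiv v-1 \pmod 2$. Then
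$$
\dim\ker\big(\cap\mu:H^*(\bM,\Q)\To H_*(\bM,\Q)\big)\ \ge\ \dim H^*_!(Y,\epsilon)
$$
for a rank one local system $\epsilon$ with monodromy in $\{\pm1\}$ and $\epsilon\ot\cO_Y\cong K_Y^{-1}\ot\det\EE_M|_Y$.
\end{Main}

The point is that nothing is required of $\PP(N)\take Y$. For sheaves on $S$ this complement contains the nilpotent Higgs fields and the singular spectral surfaces, which we cannot control. We take for $Y$ a relative Hilbert scheme of points on smooth spectral surfaces, whose Euler characteristic is $\cc$. The base is a Noether-Lefschetz locus in the projectivised Hitchin base. A Torelli theorem produces one square integrable holomorphic form, hence one interior class. The Fock space structure of the Hilbert schemes then multiplies it into the required number of classes.

\begin{Rmk}
Theorem \ref{main2} is a short consequence of two theorems of Kinjo \cite{Ki1,Ki2}. The use of spectral covers to study the singular locus of $M_n$ goes back to Donaldson \cite{Do} and Zuo \cite{Zu}; see also Mestrano-Simpson \cite{MS}. That Hilbert schemes of points on a divisor should account for M5-brane entropy is an idea from physics \cite{MSW,Va}. Su-Wang \cite{SW} proved, under positivity hypotheses, that the generic fibres of the Hitchin map are such Hilbert schemes. Those fibres do not meet $N$, because their sheaves are unstable on $S$. This is why we need special spectral surfaces.

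We do not prove a matching upper bound. Nor do we estimate the number \eqref{Oh} itself, in which the classes we construct might cancel.
\end{Rmk}

\subsection*{Notation}
We work over $\C$. Cohomology has rational coefficients unless holomorphic forms are involved, and operations on constructible sheaves are derived. We use the same letter for a derived scheme and its truncation, and we often omit pullbacks of $K$. We put $q=h^1(\cO_S)$, $\chi=\chi(\cO_S)$ and $P_j=h^0(K^j)$. In numerical formulae $K^2$ is the self-intersection number.

\tableofcontents

\section{Poincar\'e duality and the projectivisation}
In this section we prove Theorem \ref{main2}. Let $\varpi:N\to M$ be the projection. Let $\varphi$ be the perverse sheaf on $N$ of \cite[Theorem 6.9]{BBDJS}, for the canonical orientation $\varpi^*\det\EE_M$.

Locally $M$ is the zero locus of a section $s$ of a bundle $B$ on a smooth scheme $\cA$. Then $N$ is the critical locus of the fibrewise linear function $f$ on $B^*$ defined by $s$. The sheaf $\varphi$ is the vanishing cycle sheaf of $f$, twisted by a rank one local system. This twist is constant along the fibres of $\varpi$, since they are vector spaces. In particular $\varphi$ is constant along $\R_{>0}$-orbits.

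We use the following results of Kinjo, where $\omega_M$ is the topological dualising complex.
\begin{itemize}
\item There are isomorphisms $\varpi_!\varphi\cong\Q_M[v]$ and $\varpi_*\varphi\cong\omega_M[-v]$ \cite[Theorem 3.1]{Ki1}.
\item For quasi-projective $M$, they identify the natural map $\varpi_!\varphi\to\varpi_*\varphi$ with $\pm[M]^{\vir}\in H^{BM}_{2v}(M)$ \cite[Theorem 1.1]{Ki2}.
\end{itemize}

A trivialisation of $\cO(1)|_Y$ identifies the preimage of $Y$ in $N\take M$ with $Y\times\C^*$.

\begin{Lemma}\label{eps}
Up to shift, $\varphi|_{Y\times\C^*}$ is the pullback of a local system $\epsilon$ on $Y$ as in Theorem \ref{main2}.
\end{Lemma}
\begin{proof}
As $Y\times\C^*$ is smooth, it is a critical chart with the zero function. So by \cite[Theorem 6.9]{BBDJS}, $\varphi$ is a shift of the sign local system of those isomorphisms $K_{Y\times\C^*}\cong\varpi^*\det\EE_M$ whose square is the orientation. It remains to see that the monodromy around $\C^*$ is trivial.

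In the local model $f$ is Morse-Bott along $Y\times\C^*$. The normal bundle has rank
$$
\dim\cA+\operatorname{rank}B-\dim Y-1\ \equiv\ v-\dim Y-1\ \equiv\ 0\pmod2.
$$
The $\C^*$-action trivialises this bundle along an orbit. Since $f$ has weight one, the Hessian at $t\cdot x$ is then $t$ times the Hessian at $x$. So the monodromy acts on the vanishing sphere by the antipodal map, which preserves orientation because the rank is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\cC$ be the cone of $\mu:\Q_{\bM}[v]\to\omega_{\bM}[-v]$. The source and target of $\cap\mu$ have the same dimension, so
\begin{equation}\label{twice}
\dim H^*(\bM,\cC)\ =\ 2\dim\ker(\cap\mu).
\end{equation}
By Kinjo's theorems, $\cC|_M$ is the cone of $\varpi_!\varphi\to\varpi_*\varphi$. As $\varphi$ is conic, $\varpi_!\varphi$ is its $!$-restriction to the zero section \cite[Proposition 3.7.5]{KS}. Hence $\cC|_M$ is the pushforward of $\varphi|_{N\take M}$.

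The latter descends to a complex $\varphi_\bS$ on $\bS:=(N\take M)/\R_{>0}$. Since $\bS\to M$ is proper,
$$
H^*_c(\bS,\varphi_\bS)=H^*_c(M,\cC),\qquad H^*(\bS,\varphi_\bS)=H^*(M,\cC).
$$
Now $Y\times S^1$ is open in $\bS$, so its map forgetting supports factors as
$$
H^*_c(Y\times S^1,\varphi_\bS)\to H^*_c(M,\cC)\to H^*(\bM,\cC)\to H^*(M,\cC)\to H^*(Y\times S^1,\varphi_\bS).
$$
By Lemma \ref{eps} and the K\"unneth formula, this map has rank $2\dim H^*_!(Y,\epsilon)$. Comparing with \eqref{twice} gives the result.
\end{proof}

\section{Interior cohomology of relative Hilbert schemes}\label{sect:Hilb}
Let $g:\bSig\to U$ be a smooth projective family of connected surfaces over a smooth connected affine variety. We assume that its period map is an immersion, i.e.
\begin{equation}\label{imm}
T_uU\ \To\ \Hom\big(H^{2,0}(\Sigma_u),H^{1,1}(\Sigma_u)\big)\ \text{ is injective for all }u\in U.
\end{equation}
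Let $R:=\bigoplus_iR^ig_*\Q$ and let $V\subset R$ be its even part. The rank $b$ of $V$ is at least $e(\Sigma_u)$. Throughout, $\eta$ is a rank one local system on $U$ with monodromy in $\{\pm1\}$. There are finitely many of these.

\begin{Prop}\label{growth}
There is a constant $C$ such that for all $\eta$ and all $\ell\gg0$,
$$
\dim H^*_!\big(\Hilb^\ell(\bSig/U),\eta\big)\ \ge\ \ell^{-C}\exp\Big(\pi\sqrt{2b\ell/3}\,\Big).
$$
\end{Prop}

We shall use twice that for a smooth projective morphism $h:Z\to U$, Deligne's decomposition $h_*\Q\cong\bigoplus R^ih_*\Q[-i]$ \cite{De} gives
\begin{equation}\label{Leray}
H^*_!(Z,\eta)\ \cong\ \bigoplus\nolimits_i H^*_!\big(U,R^ih_*\Q\ot\eta\big).
\end{equation}

\subsection{Square integrable forms}
The next lemma is the analogue of the existence of cusp forms of large weight.

\begin{Lemma}\label{cusp}
There is an even $k>0$ such that $H^*_!(U,R^{\ot k}\ot\eta)\ne0$ for all $\eta$.
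\end{Lemma}
\begin{proof}
Since $\Q$ is a summand of $R$, we are free to increase $k$, so we may fix $\eta$. We may also assume that $m:=\dim U>0$.

By Griffiths' curvature formula \cite{Gr} and \eqref{imm}, the $L^2$ metric on $\Lambda:=\det g_*K_{\bSig/U}$ has strictly positive curvature form $\theta$. Take coordinates $z$ centred at a point of $U$ and a cut-off function $\rho$ equal to $1$ near that point. Put $\psi:=m\rho\log|z|^2$. For $j\gg0$ we have $j\theta+i\partial\bar\partial\psi\ge\theta$.

Let $\sigma$ be a local generator of $K_U\ot\Lambda^j\ot\eta$. As $U$ is Stein, the $L^2$ existence theorem \cite{Dem} solves
$$
\bar\partial\tau=\bar\partial(\rho\sigma),\qquad \int_U|\tau|^2e^{-\psi}<\infty.
$$
The weight forces $\tau$ to vanish at $z=0$. So $\rho\sigma-\tau$ is a nonzero holomorphic $L^2$ section of $K_U\ot\Lambda^j\ot\eta$.

Put $k:=j\,p_g(\Sigma_u)$. The inclusion $\Lambda^j\subset(g_*K_{\bSig/U})^{\ot k}$ is isometric up to a constant. By Fubini's theorem we obtain a nonzero $\eta$-valued holomorphic $L^2$ form of top degree on the fibre power $\bSig^k$. Regard it as an anti-invariant form $\Theta$ on the double cover $Z\to\bSig^k$ defined by $\eta$. Being $L^2$, it extends holomorphically to a smooth projective compactification $\overline Z=Z\sqcup D$.

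Let $d:=\dim Z$. As $\dim D<d$, the Hodge filtration satisfies $F^dH^d(D)=0$. So $[\Theta]$ and its conjugate restrict to zero on $D$, and both lift to $H^d_c(Z,\C)$. Since $\int\Theta\wedge\overline\Theta\neq0$, the class of $\Theta$ in $H^d(Z,\C)$ is nonzero. Hence $H^*_!(\bSig^k,\eta)\neq0$, and \eqref{Leray} finishes the proof.
\end{proof}

\subsection{Multiplicities in the Fock space}
\begin{proof}[Proof of Proposition \ref{growth}]
Let $F_\ell$ be the local system with fibres $H^*(\Hilb^\ell\Sigma_u)$. By Nakajima and Grojnowski \cite{Na,Gro},
\begin{equation}\label{Fock}
\bigoplus\nolimits_\ell F_\ell\,t^\ell\ \cong\ \Sym\Big(\bigoplus\nolimits_{i\ge1}R\,t^i\Big),
\end{equation}
where $\Sym$ is taken in the graded sense. The creation operators are given by correspondences that exist in families, so this is an isomorphism of local systems. By \eqref{Leray} and Lemma \ref{cusp}, it suffices to find enough direct summands of $F_\ell$ isomorphic to $R^{\ot k}$.

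For integers $p,w\geq0$ put
$$
A_{p,w}\ :=\ \bigoplus\ \bigotimes_{j>k/2}\Sym^{a_j}V,
$$
the sum being over sequences $(a_j)$ with $\sum a_j=p$ and $\sum ja_j=w$. We use three disjoint sets of generators in \eqref{Fock}.
\begin{itemize}
\item The $Vt^{2j}$ with $j>k/2$ give a summand $A_{p,w}$ of weight $2w$.
\item The $Vt^{2j-1}$ with $j>k/2$ give a summand $A_{p,w}$ of weight $2w-p$.
\item The generators $Rt,\dots,Rt^k$ give a summand $R^{\ot k}$ in every weight at least $\ell_0:=k(k+1)/2$, because $R$ is a summand of $\Sym^aR$ for all $a\ge1$.
\end{itemize}
So $R^{\ot k}\ot A_{p,w}\ot A_{p,w}$ is a summand of $F_\ell$ whenever $w\le W:=\lfloor(\ell-\ell_0)/4\rfloor$.

Let $p_b(W)$ be the number of $b$-coloured partitions of $W$. Deleting the parts of size at most $k/2$ shows that
$$
p_b(W)\ \le\ (W+1)^{bk/2}\sum_{p,w\le W}\dim A_{p,w}.
$$
Each $A_{p,w}$ is a direct sum of Schur functors $S_\lambda V$ with $|\lambda|=p$. By Cauchy's formula,
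$$
\sum\nolimits_{|\lambda|=p}\dim S_\lambda V\ \le\ \dim\Sym^p(V\ot V)\ \le\ (W+1)^{b^2}.
$$
Hence some $S_\lambda V$ occurs in some $A_{p,w}$, with $w\le W$, with multiplicity
$$
\nu\ \ge\ p_b(W)\,(W+1)^{-bk/2-b^2-2}.
$$
Poincar\'e duality gives $V\cong V^*$, so $\Q$ is a summand of $S_\lambda V\ot S_\lambda V$. Therefore $F_\ell$ has $\nu^2$ summands isomorphic to $R^{\ot k}$. Finally $p_b(W)$ is asymptotic to a constant times $W^{-(b+3)/4}\exp(\pi\sqrt{2bW/3})$ \cite{Me}, and $2\sqrt W=\sqrt\ell+o(1)$.
\end{proof}

\section{Hilbert schemes in the projectivisation}
We return to the surface $S$, and reduce Theorem \ref{main1} to the existence of a single suitable spectral surface. We use freely that $K$ is nef and big, so that $H^1(K^j)=0$ for $j\ne0,1$ and $P_j=\chi+\binom j2K^2$ for $j\ge2$.

\subsection{Set-up}\label{sect:SetUp}
Let $X$ be the total space of $K$, with tautological section $y$. A point $\mathbf b$ of the Hitchin base $\sB:=\bigoplus_{j=2}^rH^0(K^j)$ defines a spectral surface
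$$
\pi:\ \Sigma=\{s=0\}\ \To\ S,\qquad s=y^r+b_2y^{r-2}+\dots+b_r.
$$
We have $\pi_*\cO_\Sigma=\bigoplus_{i=0}^{r-1}K^{-i}$. So $\Sigma$ is connected and $H^1(\cO_\Sigma)=H^1(\cO_S)$. Its canonical and normal bundles are both $\pi^*K^r$. Scaling $y$ acts on $\sB$, and we call the tangent line to the orbit the \emph{Euler direction}.

Let $\sB^\circ\subset\sB$ be the open set where $\Sigma$ is smooth. Under either hypothesis of Theorem \ref{main1} it contains a cyclic cover branched over a smooth curve in $|rK|$. Hence every smooth spectral surface has
$$
e(\Sigma)\ =\ r\,e(S)+(r-1)\,r(r+1)K^2\ =\ \cc.
$$

Let $\cP$ be the relative Picard scheme of the family $\bSig\to\sB^\circ$. The morphism
$$
\cP\To\Pic(S),\qquad L\longmapsto\det\pi_*L=\Nm(L)\ot K^{-\binom r2}
$$
is equivariant for $\Pic^0(S)$, which acts on the target through its $r$th power. So along the fibre $\cP_0$ over $\cO_S$, the scheme $\cP$ is \'etale locally $\cP_0\times\Pic^0(S)$. Since $H^1(\cO_\Sigma)=H^1(\cO_S)$, the map $\cP_0\to\sB^\circ$ is unramified.

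By Serre duality, the $(-1)$-shifted cotangent bundle $N_n$ of $M_n$ parametrises pairs $(E,\phi)$ with $E\in M_n$ and $\phi\in\Hom(E,E\ot K)$ trace-free \cite{TT}. In a flat family, the characteristic polynomial of $\phi$ is defined off a subset of fibrewise codimension two and extends across it. By Cayley-Hamilton and torsion freeness it annihilates the family. So over $\sB^\circ$ we obtain a flat family of rank one torsion free sheaves on smooth surfaces. Such a family is uniquely of the form $L\ot I_Z$, with $L$ invertible and $Z$ finite and flat \cite[Lemma 6.13]{Ko}. Pushing down is inverse to this construction. Thus the part of $N_n$ over $\sB^\circ$ is the open subscheme of
\begin{equation}\label{spectral}
\bigsqcup\nolimits_\ell\ \cP_0\times_{\sB^\circ}\Hilb^\ell(\bSig/\sB^\circ)
\end{equation}
on which $\pi_*(L\ot I_Z)$ is stable and $c_2(\pi_*L)+\ell=n$.

\begin{Def}\label{good}
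A point $(\Sigma,L)\in\cP_0$ is \emph{good} if the following hold.
\begin{enumerate}
\item[(i)] The class $\gamma:=c_1(L)-\frac1r\pi^*\pi_*c_1(L)\in H^2(\Sigma,\Q)$ is nonzero, and all but finitely many fibres of $\pi$ have at least $r-1$ points.
\item[(ii)] $\cP$ is smooth at $(\Sigma,L)$, of dimension congruent to $q+(r-1)\chi$ modulo $2$.
\item[(iii)] The kernel of the derivative $\sB\to\Hom\big(H^{2,0}(\Sigma),H^{1,1}(\Sigma)\big)$ of the period map is the Euler direction.
\end{enumerate}
\end{Def}

These conditions make sense at any point of $\cP$, and they are preserved by
\begin{equation}\label{power}
L\ \longmapsto\ L^m\ot\pi^*A,\qquad m\neq0,\ A\in\Pic(S).
\end{equation}
For (ii) this holds because the $m$th power map of $\cP$ is \'etale. Indeed it multiplies by $m$ both the obstruction in $H^2(\cO_\Sigma)$ to lifting a line bundle and the difference in $H^1(\cO_\Sigma)$ of two liftings.

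\subsection{Stability}
\begin{Lemma}\label{stable}
If there is a good point, there is one for which $\pi_*L$ is slope stable.
\end{Lemma}
\begin{proof}
Let $(\Sigma,L)$ be good and put $L_m:=L^{1+rm}\ot\pi^*\Nm(L)^{-m}$. It has the same norm as $L$, so $(\Sigma,L_m)$ is good. Also $c_1(L_m)=c_1(L)+rm\gamma$. We show that $\pi_*L_m$ is slope stable for $m\gg0$.

Let $\rho:\Sigma'\to S$ be the normalisation of $S$ in the Galois closure of $\pi$, with its maps $\rho_1,\dots,\rho_r:\Sigma'\to\Sigma$. We claim that the Galois group is the full symmetric group. By (i), the inertia groups along the branch curve are generated by transpositions. If the normal subgroup they generate were intransitive, its orbits would give an intermediate cover $\Sigma\to S'\to S$ of degree greater than one over $S$. It would be \'etale over $S$ by purity. Then $\pi_*\cO_\Sigma=\bigoplus K^{-i}$ would contain a subsheaf of degree zero and rank greater than one, which is impossible. A transitive group generated by transpositions is the full symmetric group, so the claim holds.

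The classes $\gamma_i:=\rho_i^*\gamma$ sum to zero and are orthogonal to all pullbacks from $S$. By the Hodge index theorem $\gamma_i^2<0$, and by the claim $\gamma_i\cdot\gamma_j$ is independent of $i\ne j$. So for a set $I$ of $p$ indices, with $0<p<r$, the class $\gamma_I:=\sum_{i\in I}\gamma_i$ satisfies
$$
\gamma_I^2\ =\ \frac{p(r-p)}{r-1}\,\gamma_1^2\ <\ 0.
$$

Suppose that $F\subset\pi_*L_m$ is saturated of rank $p$, with $c_1(F)\cdot H\ge0$. It is reflexive, hence locally free. The map $\rho^*F\to\bigoplus_i\rho_i^*L_m$ is generically injective. So for some $I$, a nonzero $p\times p$ minor defines an effective Cartier divisor $D$ of class
$$
\sum\nolimits_{i\in I}\rho_i^*c_1(L)\ +\ rm\,\gamma_I\ -\ \rho^*c_1(F).
$$
Its degree $D\cdot\rho^*H$ is bounded above independently of $m$ and $F$. Since $a\rho^*H\pm\gamma_I$ is ample for $a\gg0$, the number $|D\cdot\gamma_I|$ is bounded too. But $D\cdot\gamma_I$ is $rm\,\gamma_I^2$ plus a constant depending only on $I$. This bounds $m$.
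\end{proof}

\subsection{The orientation}
\begin{Lemma}\label{orient}
Let $(\Sigma,L)\in\cP_0$ with $E:=\pi_*L$ slope stable, and map $\Hilb^\ell\Sigma$ to $M=M_n$ by $Z\mapsto\pi_*(L\ot I_Z)$. If $K_{\Hilb^\ell\Sigma}^{-1}\ot\det\EE_M$ is torsion, then it is trivial.
\end{Lemma}
\begin{proof}
Let $O\subset\Hilb^\ell\Sigma$ be the locus of $\ell$ points with distinct images in $S$. The only divisor in its complement is the irreducible exceptional divisor, which is not torsion. So it suffices to trivialise the line bundle on $O$.

The universal subscheme $p:\cZ\to O$ is \'etale, and embeds in $S\times O$ with normal bundle $T_S$. The universal sheaf $\cE$ on $S\times O$ has class $E-L|_\cZ$, and $\det\EE_M$ is the determinant of the relative $R\Hom(\cE,\cE)$. Up to a constant term, the class of this complex is $p_*G$, where $G$ is the pullback from $\Sigma$ of
$$
-E^*\ot L\ -\ E\ot L^{-1}\ot K^{-1}\ +\ \big(\cO-T_S+K^{-1}\big).
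$$
This has rank $-2r$ and determinant $K^r=K_\Sigma$. On the other hand $\Omega_O=p_*\Omega_\Sigma$, and $\Omega_\Sigma$ also has even rank and determinant $K_\Sigma$. We conclude by the formula
$$
\det p_*G=\Nm_p(\det G)\ot(\det p_*\cO_\cZ)^{\operatorname{rank}G},
$$
since the square of $\det p_*\cO_\cZ$ is trivial.
\end{proof}

\begin{Thm}\label{reduction}
If there is a good point, then the conclusion of Theorem \ref{main1} holds.
\end{Thm}
\begin{proof}
By Lemma \ref{stable} we take a good point with $\pi_*L$ slope stable. Put $n_0:=c_2(\pi_*L)$. Near this point $\cP_0$ is an open subscheme of $N_{n_0}\take M_{n_0}$. Smoothness, slope stability and (iii) are open $\C^*$-invariant conditions. So we can choose a connected affine open $U\subset\PP(N_{n_0})$, with a trivialisation of $\cO(1)$, such that $U\times\C^*$ is an open neighbourhood of the point in $\cP_0$ on which all three hold.

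Let $\bSig_U\to U$ be the family of spectral surfaces over $U\times\{1\}$. As $\cP_0\to\sB^\circ$ is unramified and equivariant, (iii) implies \eqref{imm}.

Slope stability depends only on the double dual. So \eqref{spectral} shows that for every $n=n_0+\ell$,
$$
Y\ :=\ \Hilb^\ell(\bSig_U/U)
$$
is a smooth open subscheme of $\PP(N_n)$ on which $\cO(1)$ is trivial. By (ii),
$$
\dim Y+1\ =\ \dim(U\times\C^*)+2\ell\ \equiv\ (r-1)\chi\ \equiv\ v\pmod 2.
$$
For $n\gg0$, $M_n$ is reduced of the expected dimension, so $[\bM_n]$ restricts to $[M_n]^{\vir}$. Theorem \ref{main2} gives
$$
\dim\Rad(\bM_n)\ \ge\ \dim H^*_!(Y,\epsilon).
$$

By Lemma \ref{orient}, the line bundle $\epsilon\ot\cO_Y$ is trivial on each fibre of $Y\to U$. The fibres are connected projective manifolds, so $\epsilon$ itself is trivial on them. It is therefore the pullback of some $\eta$ on $U$. Now Proposition \ref{growth} applies, with $b\ge e(\Sigma)=\cc$.
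\end{proof}

\section{Proof of Theorem \ref{main1}}
By Theorem \ref{reduction} it remains to construct a good point under each of the two hypotheses. We use the Bogomolov-Sommese vanishing theorem \cite[Corollary 6.9]{EV}: if $C\subset S$ is a simple normal crossing divisor, no big line bundle has a nonzero map to $\Omega_S(\log C)$. Taking $C=\emptyset$ gives
\begin{equation}\label{BS}
H^0(T_S\ot K^{-i})=0\quad\text{for }i\ge0.
\end{equation}
We regard $\sB$ as a subspace of $H^0(\Sigma,K^r)$, the sections of the normal bundle.

\subsection{Base point free canonical systems}
\begin{Prop}\label{seed1}
Suppose that $q=0$, $|K|$ is base point free and $r\ge2$. Then a general trace-free Higgs field $\phi$ on $\cO_S^{\oplus r}$ defines a good point.
\end{Prop}
\begin{proof}
In $\mathfrak{sl}_r$ the non-regular matrices have codimension three, and those with fewer than $r-1$ distinct eigenvalues have codimension at least two. Over the regular locus the universal spectral cover is smooth. As $K$ is globally generated, Bertini's theorem shows that $\Sigma$ is smooth and that the second half of (i) holds.

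We have $\pi_*L=\cO_S^{\oplus r}$ for a line bundle $L$. If $\gamma=0$, then by Grothendieck-Riemann-Roch $\pi_*L$ and $\pi_*\cO_\Sigma$ have the same discriminant $2rc_2-(r-1)c_1^2$. But these are $0$ and $-\sum_{0\le i<j<r}(i-j)^2K^2$. This proves (i).

Since $q=0$, the bundle $\cO_S^{\oplus r}$ is rigid. So the map from a neighbourhood of $\phi$ in $\mathfrak{sl}_r\ot H^0(K)$ to $\cP$ is smooth. Its fibres are orbits of $PGL_r$, which acts freely as $L$ is simple. Hence $\cP$ is smooth of dimension $(r^2-1)(p_g-1)$, which proves (ii).

For (iii) we adapt the Koszul argument of Lieberman-Wilsker-Peters \cite{LWP}. The trace map
$$
\pi_*\Omega_\Sigma=\pi_*(T_\Sigma\ot K_\Sigma)\ \xrightarrow{\ d\pi\ }\ T_S\ot\pi_*K_\Sigma\ \To\ T_S\ot K=\Omega_S
$$
gives a splitting $\pi_*\Omega_\Sigma=\Omega_S\oplus\cG$, where $\cG$ is its kernel. We claim that
\begin{equation}\label{G}
H^0(\cG\ot K^j)=0\quad\text{for }j\le1.
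\end{equation}
It is enough to treat $j=1$. On $\Sigma$ there are exact sequences
\begin{gather*}
0\To K^{1-r}\To\Omega_X\ot K\To\Omega_\Sigma\ot K\To0,\\
0\To\pi^*\Omega_S\ot K\To\Omega_X\ot K\To\cO_\Sigma\To0.
\end{gather*}
In the first, $H^1(\Sigma,K^{1-r})=0$. The extension class of the second is $\pm y\,c_1(K)$, a nonzero element of the summand $yH^1(\Omega_S)$ of $H^1(\pi^*\Omega_S\ot K)$. So every section of $\Omega_\Sigma\ot K$ comes from $\bigoplus_{i=0}^{r-1}H^0(\Omega_S\ot K^{1-i})$. This space is $H^0(\Omega_S\ot K)$ because $q=0$, and \eqref{G} follows.

Put $W:=H^0(K)$. The Koszul complex
$$
0\To\cG\ot K^j\To W^*\ot\cG\ot K^{j+1}\To\Lambda^2W^*\ot\cG\ot K^{j+2}
$$
is exact. By \eqref{G}, the map $H^1(\cG\ot K^j)\to W^*\ot H^1(\cG\ot K^{j+1})$ is therefore injective for $j\le-1$.

Let $w\in\sB$ be in the kernel in (iii), and let $\xi\in H^1(T_\Sigma)=H^1(\Omega_\Sigma\ot K^{-r})$ be its Kodaira-Spencer class. It maps to zero in $H^1(T_X|_\Sigma)$, hence in $H^1(\pi^*T_S)$. So $\xi\in H^1(\cG\ot K^{-r})$. By assumption it is killed by $H^0(K_\Sigma)$, and in particular by every product of $r$ elements of $W$. Applying the injectivity $r$ times gives $\xi=0$.

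Thus $w$ comes from a section of $T_X|_\Sigma$. By \eqref{BS} this section is vertical, of the form $(\alpha+cy)\partial_y$ with $\alpha\in H^0(K)$ and $c\in\C$. The coefficient of $y^{r-1}$ in $w$ is then $r\alpha$, so $\alpha=0$. Hence $w$ lies in the Euler direction.
\end{proof}

\subsection{Arbitrary surfaces}
Let $r\ge8$ and $a:=\lfloor r/2\rfloor$. By Bombieri's theorem $|jK|$ is base point free for $j\ge4$ \cite[VII.5]{BHPV}. Choose general sections
$$
u\in H^0(K^a),\qquad u'\in H^0(K^{r-a}),\qquad g\in H^0(K^{r-1}),
$$
and put $f:=uu'$. The curves $C_1=\{u=0\}$ and $C_2=\{u'=0\}$ are smooth, connected and transverse. Let $C:=C_1+C_2$. We consider
$$
\Sigma:=\{y^r+gy+f=0\}\ \supset\ \Gamma:=\{y=u=0\}\cong C_1.
$$
The surface $\Sigma$ is smooth off $\{y=0\}$ by Bertini. It is smooth along $\{y=0\}$ because $g$ does not vanish at the nodes of $C$.

Let $m$ be $r-1$ if $r$ is even and $r$ if $r$ is odd. Then $ma=\binom r2$, so $(\Sigma,\cO(m\Gamma))$ lies in $\cP_0$. By \eqref{power}, the next two lemmas show that it is good.

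\begin{Lemma}\label{seed2}
The point $(\Sigma,\cO(\Gamma))\in\cP$ satisfies {\rm(i)} and {\rm(ii)}.
\end{Lemma}
\begin{proof}
By adjunction $\Gamma^2=a(a+1-r)K^2<0$, whereas $\pi^*C_1$ has positive square. So $\gamma\ne0$. A multiple root of $y^r+gy+f$ satisfies $(r-1)gy+rf=0$, and a triple root must be $y=0$. So off the finite set $\{g=f=0\}$ there are at least $r-1$ distinct roots. This proves (i).

Let $\cF$ be the scheme of pairs $\Gamma'\subset\Sigma'$ consisting of a smooth spectral surface and an effective divisor on it. We first show that $\cF\times\Pic^0(S)\to\cP$ is \'etale at our point. We have $\pi_*\cO(-\Gamma)=K^{-a}\oplus\bigoplus_{i=1}^{r-1}K^{-i}$. By duality for $\pi$,
$$
\pi_*\cO(\Gamma)\ =\ K^{a+1-r}\oplus\bigoplus\nolimits_{i=0}^{r-2}K^{-i},
$$
so $h^1(\cO(\Gamma))=q$. Also $H^0(\cO_\Gamma(\Gamma))=0$. Hence $H^1(\cO_\Sigma)\to H^1(\cO(\Gamma))$ is an isomorphism and $H^1(\cO_\Gamma(\Gamma))\to H^2(\cO_\Sigma)$ is injective.

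The last map takes the obstruction to lifting a divisor over a small extension to the obstruction to lifting its line bundle. So the divisor lifts, uniquely, whenever its line bundle does. The liftings of the line bundle form a torsor under $H^1(\cO_\Sigma)=H^1(\cO_S)$. This proves that the map is \'etale.

Next we describe $\cF$ near our point. A deformation of $\Gamma$ in $X$ is the graph of a section of $K$ over a deformation $C'$ of $C_1$. As $H^0(K^{1-a})=H^1(K^{1-a})=0$, this section extends uniquely to $S$. Translating $y$ by it identifies $\cF$ with the space of curves $C'$ together with polynomials
$$
y^r+b_1y^{r-1}+\dots+b_r,\qquad b_r\in H^0\big(K^r(-C')\big),
$$
where $b_1$ is now unconstrained. Since $H^1(K^a)=H^1(K^{r-a})=0$, this is a vector bundle over a smooth Hilbert scheme of dimension $P_a-1+q$. Using $P_1=\chi-1+q$, we find
\begin{align*}
\dim\cF\ &=\ P_a-1+q+P_{r-a}+\sum\nolimits_{j=1}^{r-1}P_j\\
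&=\ (r+1)\chi+2(q-1)+\Big[\tbinom a2+\tbinom{r-a}2+\tbinom r3\Big]K^2.
\end{align*}
If $r=2a$, the bracket is even because $\binom{2a}3$ is even. If $r=2a+1$, it equals $a^2+\binom{2a+1}3\equiv a^2+a\equiv0\pmod 2$. This proves (ii).
\end{proof}

\begin{Lemma}\label{Torelli}
For general $g$, the surface $\Sigma$ satisfies {\rm(iii)}.
\end{Lemma}
\begin{proof}
Consider the family $\Sigma_t=\{s_t=0\}$, where $s_t:=y^r+tgy+f$. Put
\begin{gather*}
\delta_t:=ds_t\,:\ H^0(\Sigma_t,T_X\ot K^r)\To H^0(\Sigma_t,K^{2r}),\\
\sK_t:=\big\{w\in\sB\ :\ w\cdot H^0(\Sigma_t,K^r)\subset\im\delta_t\big\}.
\end{gather*}
When $\Sigma_t$ is smooth, the normal bundle sequence twisted by $K_{\Sigma_t}$ shows that $\sK_t$ is the kernel in (iii). It contains the Euler direction. So we must show that $\dim\sK_t\le1$ for general $t$.

\smallskip
\emph{Reduction to $t=0$.} The sections of $T_X\ot K^r$ on the whole family form a free $\C[t]$-module of finite rank. Its fibre at $t$ injects into the source of $\delta_t$, with equality for general $t$. For general $t$ the kernel of $\delta_t$ is $H^0(\Omega_{\Sigma_t})$, of dimension $q$.

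The surface $\Sigma_0$ has only $A_{r-1}$ singularities, and $\ker\delta_0$ consists of $1$-forms on its smooth locus. These extend to a resolution \cite[Lemma 1.11]{St}, whose irregularity is $h^1(\cO_{\Sigma_0})=q$. So $\dim\ker\delta_0\le q$, and on the free module $\delta$ has constant rank near $t=0$. Hence the limit of $\im\delta_t$ lies in $\im\delta_0$. The spaces $H^0(\Sigma_t,K^r)$ and $H^0(\Sigma_t,K^{2r})$ form vector bundles, so the limit of $\sK_t$ lies in $\sK_0$. It now suffices to prove $\sK_0\subset\C f$.

\smallskip
\emph{The cyclic cover.} The $r$th roots of unity act on $\Sigma_0$. So $\sK_0$ is spanned by eigenvectors
$$
w=y^{r-d}\alpha,\qquad \alpha\in H^0(K^d),\quad 2\le d\le r.
$$
Let $\cD$ be the bundle on $S$ of $\C^*$-invariant vector fields on $X$. It is an extension of $T_S$ by $\cO_S\cdot y\partial_y$. For $0\le i\le r-2$, the $i$th eigensheaf of $\pi_*(T_X\ot K^r|_{\Sigma_0})$ is $y^i\,\cD\ot K^{r-i}$. On it, $\delta_0$ is induced by the map $\partial:\cD\to K^r$ given locally by
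$$
\partial_{x_j}\longmapsto\partial f/\partial x_j,\qquad y\partial_y\longmapsto-rf.
$$
The image of $\partial$ vanishes at the nodes of $C$. Its kernel is $T_S(-\log C)\cong\Omega_S(\log C)\ot K^{-r-1}$.

Let $2\le k\le d$ and $l:=r+k-d$. Multiplying $w$ by $y^{r-l}\beta$, we see that
\begin{equation}\label{ab}
\text{for each }\beta\in H^0(K^l)\text{ there is }\xi_\beta\in H^0(\cD\ot K^k)\text{ with }\alpha\beta=\partial\xi_\beta.
\end{equation}

Suppose that $d\le3$. Taking $k=d$ in \eqref{ab} shows that $\alpha$ vanishes at the $a(r-a)K^2$ nodes of $C$. These lie on $C_1$, where $K^d$ has the smaller degree $adK^2$. So $u$ divides $\alpha$, and $\alpha=0$ because $d<a$.

Suppose that $d\ge4$, and take $k=\lfloor d/2\rfloor$. Then $l\ge a\geq4$ and $k+l\le r$. For any $\beta$ and $\beta'$, the section $\beta'\xi_\beta-\beta\xi_{\beta'}$ is killed by $\partial$. So it lies in
$$
H^0\big(\Omega_S(\log C)\ot K^{k+l-r-1}\big),
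$$
which is zero by Bogomolov-Sommese vanishing. As $|lK|$ is base point free, the quotients $\xi_\beta/\beta$ glue to a section $\xi$ of $\cD\ot K^{d-r}$ with $\partial\xi=\alpha$. By \eqref{BS}, $\xi$ is zero if $d<r$ and is a constant multiple of $y\partial_y$ if $d=r$. In both cases $w\in\C f$.
\end{proof}

Theorem \ref{main1} now follows from Theorem \ref{reduction}, using Lemmas \ref{seed2} and \ref{Torelli} when $r\ge8$ and Proposition \ref{seed1} otherwise. \qed

\begin{Rmk}\label{det}
For odd $r\ge9$, Theorem \ref{main1} also holds for sheaves with determinant $K^j$, for any $j$. Indeed $a$ is then coprime to $r$, so some $\cO(m\Gamma)\ot K^i$ with $m\ne0$ pushes down to a bundle with this determinant. The parity of $v$ is unchanged. The rest of the proof applies verbatim, with the slope $0$ in Lemma \ref{stable} replaced by $jK\cdot H/r$. If $\gcd(r,jK\cdot H)=1$, then $M_n=\bM_n$ for all $n$, which is the compact setting of \eqref{Oh}.
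\end{Rmk}

\appendix
\section{Growth rates}\label{app}
Let us say that a sequence $a_n$ has \emph{central charge} $c$ if $\log|a_n|\sim\pi\sqrt{2cn/3}$. We compare Theorem \ref{main1} with three other sequences, assuming that there are no strictly semistable sheaves. None of this is used above.

\subsubsection*{K3 surfaces}
Here $N=M$. For a generic polarisation, $M$ is deformation equivalent to $\Hilb^{v/2}S$ \cite{Yo}. So the total Betti number has central charge $24r=r\,e(S)$, and the radical is zero.

\subsubsection*{The Vafa-Witten formula}
Let $r=2$, and let $S$ be minimal of general type with $q=0$ and $p_g>0$. G\"ottsche-Kool \cite[Conjecture 1.1]{GK}, following \cite{VW}, predict that $e^{\vir}(M)$ is the coefficient of $x^v$ in an explicit series. After $x\mapsto-x$, Jacobi's triple product turns this series into
$$
2^{3-\chi+K^2}\ \prod_{k\ge1}(1-x^{2k})^{-e(S)}\ \prod_{4\nmid k}(1-x^k)^{-2K^2}.
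$$
The exponent of $(1-x^k)^{-1}$ has mean value $\frac12e(S)+\frac32K^2=\cc/4$, and $v\sim4n$. So by the standard asymptotics of partition products \cite{Me}, the predicted $e^{\vir}(M)$ has central charge exactly $\cc$.

\subsubsection*{Tautological classes}
Let $b(S)$ be the total Betti number of $S$. The K\"unneth components of the Chern character of the universal sheaf give at most $b(S)$ classes in each degree. So the subring they generate has dimension at most $\sum_{j\le2v}p_{b(S)}(j)$, a sequence of central charge $4r\,b(S)$. This is linear in $r$, whereas $\cc$ is cubic. Once $r\ge8$ and $(r^2-1)K^2>4b(S)$, Theorem \ref{main1} shows that the ratio of the dimension of the tautological subring to that of $H^*(M_n)$ tends to zero, exponentially in $\sqrt n$.

\end{document}
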